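\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\def\RR{{\mathbb{R}}}

\begin{document}

\title[The Mazur--Ulam property for $C(K,H)$]{An elementary proof of the Mazur--Ulam property for $C(K,H)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a compact Hausdorff space and let $H$ be a non-zero real or complex Hilbert space. We give a short, self-contained proof of the theorem of Cueto-Avellaneda and Peralta that every surjective isometry from the unit sphere of $C(K,H)$ onto the unit sphere of a real Banach space has a unique extension to a surjective real linear isometry. The main step uses two facts: the distance to a convex set is a convex function, and any two points of the unit ball of $H$ lie on a chord.
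\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $S(X)$ denote the unit sphere of a Banach space $X$. Following L. Cheng and Y. Dong \cite{CD}, one says that $X$ has the \emph{Mazur--Ulam property} when each surjective isometry $\Delta:S(X)\to S(Y)$, with $Y$ an arbitrary Banach space, is the restriction of a real linear isometry of $X$ onto $Y$. Tingley's problem \cite{Ti} asks whether this is always so.\smallskip

For many years the question was studied one class of spaces at a time. The property was established for $C(K,\RR)$ (see \cite{FW,Liu}), for unital complex C$^*$-algebras \cite{MO}, and for Hilbert spaces \cite[Proposition 4.15]{BCFP}. M. Cueto-Avellaneda and A.M. Peralta then proved it for the space $C(K,H)$ of continuous functions from a compact Hausdorff space into a real or complex Hilbert space \cite[Theorem 5.6, Corollaries 5.7 and 5.8]{CP}. Their proof combines the facial theory of real and complex JB$^*$-triples, several Krein--Milman type theorems, and the strong Mankiewicz property of M. Mori and N. Ozawa \cite{MO}. J. Becerra Guerrero \cite{Be} used the latter property to treat certain strictly convex ranges when $K$ is totally disconnected.\smallskip

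A preprint of OpenAI \cite{OAI} has recently given a positive solution to Tingley's problem for all Banach spaces, and hence a second proof for $C(K,H)$. That proof passes to an ultrapower in which the defect of the radial extension attains its maximum. It then builds an invariant convex set of directions, applies Darbo's fixed point theorem to a return map, and excludes the resulting configuration by a case analysis.\smallskip

The purpose of this note is to prove the theorem for $C(K,H)$ without any of these tools (see Theorem \ref{t main}). Beyond Euclidean geometry, we need only the Hahn--Banach and Banach--Alaoglu theorems and Urysohn's lemma. One argument covers all dimensions of $H$, whether odd, even or infinite.\smallskip

The strategy is as follows. The image under $\Delta$ of a face $\{a\in S(C(K,H)):a(t)=x\}$ is convex, and its distance from $\Delta(a)$ is $\|a(t)-x\|$. This number is therefore a convex function of $\Delta(a)$. Taking for $x$ the two ends of a chord of the ball of $H$, we find at once that $\Delta$ is affine on each such face, which is the main difficulty in \cite{CP}. Differentiating the norm of $H$ then identifies the functionals which support the images of the faces.\smallskip

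The closest antecedent of this idea is \cite[Lemmas 10 and 11]{MO}, where the convexity of the distances to a face and to its opposite is exploited. In our terms those lemmas deal with diameters, and the new point is to use all chords. The general plan (affinity on faces, identification of the supporting functionals, extension) is that of \cite{MO,CP}. Smoothness of the range is used for the second step, in a different way, in \cite[\S 3]{Be}. The known auxiliary results are credited where they appear, and all of them are proved here.\smallskip

Section \ref{sec:faces} describes the images of the faces, Section \ref{sec:affine} contains the chord argument, and Section \ref{sec:main} completes the proof.

\subsection{Notation and basic background}

Passing from a complex Hilbert space to its underlying real Hilbert space does not change $C(K,H)$ as a real Banach space. We may therefore take all spaces to be real. Throughout, $K$ is a non-empty compact Hausdorff space, $H\neq\{0\}$ is a real Hilbert space with inner product $(\cdot|\cdot)$, $X=C(K,H)$ carries the supremum norm, $Y$ is a real Banach space, and
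$$\Delta:S(X)\to S(Y)$$
is a surjective isometry. Closed unit balls are written $\mathcal{B}_H$, $\mathcal{B}_Y$, and so on. For $t\in K$ and $x\in S(H)$ we consider the non-empty convex set
$$A(t,x)=\{a\in S(X): a(t)=x\}.$$
These faces cover $S(X)$, since $K$ is compact.\smallskip

Two standard facts about $H$ will be used. First, $\|p-h\|+\|h-q\|=\|p-q\|$ holds only when $h$ lies on the segment $[p,q]$. Second, the map $\rho(h)=h/\max\{1,\|h\|\}$ is $1$-Lipschitz, being the nearest point projection onto $\mathcal{B}_H$.

\section{Faces and their supporting functionals}\label{sec:faces}

Our first lemma is a form of a result of Cheng and Dong \cite[Lemma 5.1]{CD} and R. Tanaka \cite[Lemma 3.5]{Ta}, and is valid for any Banach space $X$. We give a direct proof. A similar propagation of supporting functionals occurs in \cite[\S 4]{OAI}.

\begin{lemma}\label{l support}
For each non-empty convex set $C\subseteq S(X)$ there exists $\psi\in S(Y^*)$ such that $\psi\Delta(a)=1$ for all $a\in C$.
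\end{lemma}

\begin{proof}
By the weak$^*$ compactness of $\mathcal{B}_{Y^*}$, it suffices to find $\psi\in\mathcal{B}_{Y^*}$ for finitely many $a_1,\dots,a_n\in C$. Let $a_0\in C$ be their arithmetic mean. For $y\in S(Y)$ we have
\begin{equation}\label{eq star}
\|y+\Delta(a_0)\|=2\quad\Longrightarrow\quad \|y+\Delta(a_k)\|=2\quad(1\leq k\leq n).
\end{equation}
Indeed, if $q=\Delta^{-1}(-y)$, then $2=\|a_0-q\|\leq\frac1n\sum_{k=1}^n\|a_k-q\|$, and no term $\|a_k-q\|=\|y+\Delta(a_k)\|$ exceeds $2$.

Start with a norm-one functional equal to $1$ at $\Delta(a_0)$. Suppose that $1\leq k\leq n$ and that some norm-one functional equals $1$ at $\Delta(a_0),\dots,\Delta(a_{k-1})$. The mean $y$ of these $k$ vectors then satisfies $\|y\|=1$ and $\|y+\Delta(a_0)\|=2$. By \eqref{eq star}, some norm-one functional takes the value $2$ at $y+\Delta(a_k)$. It must equal $1$ at each of $\Delta(a_0),\dots,\Delta(a_k)$, and induction finishes the proof.
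\end{proof}

The value of a function at a point can be read from its distances to the faces.

\begin{lemma}\label{l distance}
For $a\in S(X)$, $t\in K$ and $x\in S(H)$ we have
$$\dist\big(\Delta(a),\Delta(A(t,x))\big)=\dist\big(a,A(t,x)\big)=\|a(t)-x\|.$$
\end{lemma}

\begin{proof}
The first equality holds because $\Delta$ is an isometry. Evaluation at $t$ gives $\|a-c\|\geq\|a(t)-x\|$ for every $c\in A(t,x)$. On the other hand, the function $c(s)=\rho\big(a(s)+x-a(t)\big)$ belongs to $A(t,x)$, and
$$\|c(s)-a(s)\|=\|c(s)-\rho(a(s))\|\leq\|x-a(t)\|\qquad(s\in K).\qedhere$$
\end{proof}

For each $t\in K$ and $x\in S(H)$ we now fix, by Lemma \ref{l support}, a functional $\psi_{t,x}\in S(Y^*)$ equal to $1$ on $\Delta(A(t,x))$. Part $(a)$ of the next statement is known (cf. \cite[Lemma 8]{MO}).

\begin{proposition}\label{p faces}
Let $t\in K$ and $x\in S(H)$. Then:
\begin{enumerate}
\item[$(a)$] $\Delta(A(t,x))$ is convex, and $\Delta(A(t,-x))=-\Delta(A(t,x))$;
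\item[$(b)$] $1-\|x-a(t)\|\leq\psi_{t,x}\Delta(a)\leq\|x+a(t)\|-1$ for all $a\in S(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\psi=\psi_{t,x}$. For $c\in A(t,x)$ we have $1-\psi\Delta(a)=\psi(\Delta(c)-\Delta(a))\leq\|c-a\|$, so Lemma \ref{l distance} gives the first inequality in $(b)$. In particular, $\psi\Delta(a)=-1$ forces $\|x-a(t)\|=2$, that is, $a(t)=-x$. Hence
$$-\Delta(A(t,x))\subseteq\{y\in\mathcal{B}_Y:\psi(y)=-1\}\subseteq\Delta(A(t,-x)).$$
Replacing $x$ with $-x$ gives the reverse inclusion between the two outer sets. The three sets thus coincide, and the middle one is convex. This proves $(a)$. Finally, for $c\in A(t,-x)$ we now have $\psi\Delta(a)+1=\psi(\Delta(a)-\Delta(c))\leq\|a-c\|$, and Lemma \ref{l distance} gives the second inequality in $(b)$.
\end{proof}

\section{Surjective isometries are affine on the faces}\label{sec:affine}

We come to the main step. It recovers the final assertion of \cite[Proposition 5.4]{CP}.

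\begin{proposition}\label{p affine}
For every $s\in K$ and $z\in S(H)$, the restriction of $\Delta$ to $A(s,z)$ is affine.
\end{proposition}

\begin{proof}
Let $a,b\in A(s,z)$ and $\lambda\in[0,1]$. By Proposition \ref{p faces}$(a)$ there exists $m\in S(X)$ with
$$\Delta(m)=(1-\lambda)\Delta(a)+\lambda\Delta(b).$$
Fix $t\in K$ and put $w=(1-\lambda)a(t)+\lambda b(t)$. We have to show that $m(t)=w$.

For each $x\in S(H)$, the distance to the convex set $\Delta(A(t,x))$ is a convex function on $Y$. By Lemma \ref{l distance}, this gives
\begin{equation}\label{eq convex}
\|m(t)-x\|\leq(1-\lambda)\|a(t)-x\|+\lambda\|b(t)-x\|.
\end{equation}
Choose $x_1,x_2\in S(H)$ such that the chord $[x_1,x_2]$ contains $a(t)$ and $b(t)$. (Intersect $\mathcal{B}_H$ with the line through these two points, or take a diameter if they coincide.) The distance to either end of a segment is affine along that segment. So, for $x=x_1$ and $x=x_2$, \eqref{eq convex} reads
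$$\|m(t)-x_1\|\leq\|w-x_1\|,\qquad \|m(t)-x_2\|\leq\|w-x_2\|.$$
The right-hand sides add up to $\|x_1-x_2\|$. By the triangle inequality both estimates are equalities. Therefore $m(t)$ lies on $[x_1,x_2]$, at the same distance from $x_1$ as $w$, and so $m(t)=w$.
\end{proof}

\section{Every $C(K,H)$ has the Mazur--Ulam property}\label{sec:main}

When $K$ is a single point the faces are singletons and Proposition \ref{p affine} carries no information. For that case alone we need a theorem of M.M. Day, whose classical proof we recall.

\begin{lemma}[{\cite[Theorem 2.1]{Day}}]\label{l Day}
If $\|u+v\|^2+\|u-v\|^2=4$ for all $u,v\in S(Y)$, then the norm of $Y$ comes from an inner product.
\end{lemma}

\begin{proof}
It is enough to check the parallelogram law, so we may assume $\dim Y=2$. Among the Euclidean norms $|\cdot|\leq\|\cdot\|$ choose one whose unit disc has least area. The closed symmetric set $D=\{u\in S(Y):|u|=1\}$ is not contained in a line. For if it lay on the first axis of some orthonormal coordinates, then for small $\varepsilon>0$ the ellipse $(1-\varepsilon)\xi_1^2+(1+2\varepsilon)\xi_2^2\leq1$ would still contain $\mathcal{B}_Y$ and would have smaller area. For linearly independent $u,v\in D$,
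$$4=|u+v|^2+|u-v|^2\leq\|u+v\|^2+\|u-v\|^2=4,$$
so $(u+v)/|u+v|\in D$. A gap of $D$ in the Euclidean circle would thus be an open arc, shorter than a semicircle, whose midpoint is in $D$. Hence there are no gaps, and the two norms agree.
\end{proof}

We can now identify the supporting functionals.

\begin{proposition}\label{p functionals}
For all $t\in K$, $x\in S(H)$ and $a\in S(X)$ we have
\begin{equation}\label{eq identity}
\psi_{t,x}\Delta(a)=(a(t)|x).
\end{equation}
\end{proposition}

\begin{proof}
Write $\psi=\psi_{t,x}$. We distinguish three cases.\smallskip

\noindent\emph{Case 1: $\|a(s)\|=1$ for some $s\neq t$.} Take a continuous $f:K\to[0,1]$ with $f(s)=1$ and $f(t)=0$, and put $b=fa$. Both $a$ and $b$ belong to $A(s,a(s))$. Since $b(t)=0$, Proposition \ref{p faces}$(b)$ gives $\psi\Delta(b)=0$. For $0<\varepsilon<1$, the function $c=(1-\varepsilon)b+\varepsilon a$ satisfies $c(t)=\varepsilon a(t)$, and $\psi\Delta(c)=\varepsilon\,\psi\Delta(a)$ by Proposition \ref{p affine}. Applying Proposition \ref{p faces}$(b)$ to $c$, we get
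$$\frac{1-\|x-\varepsilon a(t)\|}{\varepsilon}\leq\psi\Delta(a)\leq\frac{\|x+\varepsilon a(t)\|-1}{\varepsilon}.$$
Both bounds tend to $(a(t)|x)$ as $\varepsilon\to0$.\smallskip

\noindent\emph{Case 2: $K\neq\{t\}$, and $a$ attains its norm only at $t$.} By Urysohn's lemma there is a non-zero $v\in X$ vanishing on an open neighborhood $U$ of $t$. The continuous function
$$\tau\mapsto\max_{s\in K\setminus U}\|a(s)+\tau v(s)\|\qquad(\tau\in\RR)$$
is less than $1$ at $0$ and tends to infinity as $\tau\to\pm\infty$. So it equals $1$ at some $\tau_1<0$ and at some $\tau_2>0$. The functions $a_i=a+\tau_iv$ agree with $a$ on $U$. They therefore lie in $A(t,a(t))$, and they satisfy \eqref{eq identity} by Case 1. Now $a\in[a_1,a_2]$, and both sides of \eqref{eq identity} are affine on $A(t,a(t))$ by Proposition \ref{p affine}. Hence $a$ satisfies \eqref{eq identity} too.\smallskip

\noindent\emph{Case 3: $K=\{t\}$.} This is the known case $X=H$ (cf. \cite[Proposition 4.15]{BCFP}). Proposition \ref{p faces}$(a)$ says that $\Delta$ is odd, so $\|\Delta(p)\pm\Delta(q)\|=\|p\pm q\|$ for all $p,q\in S(H)$. By the parallelogram law in $H$ and Lemma \ref{l Day}, $Y$ is a Hilbert space. Then $\psi=(\cdot|\Delta(x))$, and polarization gives $\psi\Delta(a)=(\Delta(a)|\Delta(x))=(a|x)$.
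\end{proof}

The passage from \eqref{eq identity} to a linear extension is the argument of \cite[Lemma 2.1]{FW} and \cite[Lemma 6]{MO}.

\begin{theorem}\label{t main}
Let $K$ be a non-empty compact Hausdorff space, let $H$ be a non-zero real or complex Hilbert space, and let $Y$ be a real Banach space. Every surjective isometry $\Delta:S(C(K,H))\to S(Y)$ has a unique extension to a real linear isometry of $C(K,H)$ onto $Y$.
\end{theorem}

\begin{proof}
As noted above, we may assume that $H$ is real. Define $R:Y\to X$ by $R(0)=0$ and $R(y)=\|y\|\,\Delta^{-1}(y/\|y\|)$ for $y\neq0$. This is a norm-preserving bijection which extends $\Delta^{-1}$. By Proposition \ref{p functionals},
$$\big(R(y)(t)\,\big|\,x\big)=\psi_{t,x}(y)\qquad(y\in Y,\ t\in K,\ x\in S(H)).$$
The right-hand side is linear in $y$, and the functionals $a\mapsto(a(t)|x)$ separate the points of $X$. Hence $R$ is linear, and $R^{-1}$ is the required extension. It is unique because $S(X)$ spans $X$.
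\end{proof}

The same proof applies to $C_0(L,H)$, where $L$ is a locally compact Hausdorff space. The only change is in Lemma \ref{l distance}, where one takes $c(s)=\rho\big(a(s)+f(s)(x-a(t))\big)$ for a compactly supported continuous $f:L\to[0,1]$ with $f(t)=1$.

\end{document}
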